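# The Airy wave up to its edges: sharp particle counts, Neveu fluctuations and genealogy for branching Brownian motion with linear fitness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Schweinsberg proved a law of large numbers for the number of particles in an interval, for branching Brownian motion whose net branching rate is linear in space. Under their hypotheses on the model, we prove it for every sequence of intervals that is occupied with probability tending to one, after a waiting time whose leading constant is optimal. We also locate both extreme particles, including logarithmic corrections. When the birth rate converges near the right edge, we show that the random factor in the law of large numbers converges to Neveu's branching process and that the genealogy converges to a delayed Bolthausen–Sznitman coalescent, as conjectured by Roberts and Schweinsberg.

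## 1. Introduction

### 1.1 The model

We consider a sequence of processes indexed by $n$, and usually omit the index. Each starts with finitely many particles. Particles move as independent Brownian motions with drift $-\rho<0$. A particle at $x$ splits in two at rate $b(x)$ and dies at rate $d(x)$, where $b,d\ge0$ are measurable and locally bounded. As in [RS, LS], we assume that $\beta>0$ and that, for a fixed $\alpha\in(0,1)$,
$$b(x)-d(x)=\beta x,\quad \rho\to0,\quad \rho^3/\beta\to\infty,\quad d\ge\alpha,\quad b\le1/\alpha\ \text{ on }(-\infty,1/\beta].\tag{1}$$

Let $-a=-a_1>-a_2>\cdots$ be the zeros of the Airy function $\mathrm{Ai}$. Put
$$\varepsilon=(2\beta)^{1/3}/\rho\to0,\qquad \ell=3\log(1/\varepsilon)=\log(\rho^3/2\beta),$$
$$L^*=\frac{\rho^2}{2\beta},\quad L=L^*+\frac a{(2\beta)^{1/3}},\quad L^\dagger=-\frac{5\rho^2}{8\beta},\quad \bar L=L^\dagger-\frac{2a}{(2\beta)^{1/3}}.$$
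Let $X_i(t)$ be the particle positions, and set $\xi_i(t)=\rho(L-X_i(t))$. Define
$$h(\xi)=\frac{\mathrm{Ai}(\varepsilon\xi-a)}{\varepsilon\,\mathrm{Ai}'(-a)}1_{\xi>0},\qquad U_t=\rho^2\sum_ie^{-\xi_i(t)},\qquad W_t=\rho^2\sum_ie^{-\xi_i(t)}h(\xi_i(t)).$$
Up to deterministic factors, $U$ and $W$ are the processes $Y$ and $Z$ of [RS, LS]. Their hypothesis on the initial configuration is
$$U_0\to0\text{ in probability, and }W_0\text{ and }1/W_0\text{ are tight.}\tag{H}$$
**We assume (1) and (H) throughout.**

Let $I$ be a closed interval of positive, possibly infinite, length. Write $N_t(I)$ for the number of particles in $I$ at time $t$, and $x_I$ for the point of $I$ closest to $0$. Define
$$x_+=L-\frac\ell\rho,\qquad x_-=\bar L+\frac{5\ell}{3\rho},\qquad T(x)=\sqrt{\frac{2(L-x)_+}\beta},\qquad t_*=\beta^{-2/3}\ell^{1/3},$$
$$F(x)=\frac{\varepsilon^2}{\rho\,\mathrm{Ai}'(-a)}\,e^{\rho(L-x)}\,\mathrm{Ai}\big((2\beta)^{1/3}(L^*-x)\big)\,\frac{x_+-x}{L-x}\,1_{x<x_+}.$$
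The law of large numbers in question is
$$\frac{N_t(I)}{W_{t-T(x_I)}\int_IF}\longrightarrow1\quad\text{in probability.}\tag{2}$$

### 1.2 Previous results

Roberts and Schweinsberg [RS] proved that the bulk of the population is Gaussian. They also proved weak convergence of an exponentially weighted empirical measure near $L$, on the scale $\beta^{-1/3}$.

The main theorem of Liu and Schweinsberg [LS, Theorem 1] is (2) under the conditions
$$|I|\gg1,\quad L^*-x_I\gg\beta^{-1/3},\quad x_I-L^\dagger\gg\beta^{-1/3},\quad \beta^{-2/3}(\rho^3/\beta)^{2/9}\ll t-T(x_I)\lesssim\rho/\beta.$$
Their formulation differs in three inessential ways. They use $W_0$ when $t-T(x_I)\ll\rho/\beta$. They define $T$ with $L^*$, which changes it by $O(\beta^{-2/3})$. They replace $F$ by its asymptotic form for $L^*-x\gg\beta^{-1/3}$.

For monotone $b$ and $d$, they also locate the extreme particles at $L$ and $\bar L$, with errors $o(\beta^{-1/3})$ and $O(\beta^{-1/3})$ respectively [LS, Propositions 3 and 4].

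The random factor $W$ was known to be tight, but its limit was not known. Roberts and Schweinsberg [RS, Section 1.4] conjectured convergence to Neveu's process and to the Bolthausen–Sznitman coalescent. Neher and Hallatschek [NH] had predicted the coalescent nonrigorously, including an initial delay. The analogous results for constant branching rate with absorption are due to Berestycki, Berestycki and Schweinsberg [BBS]. I know of no stronger results for the present model.

### 1.3 New results

Our condition on time is
$$\beta^{2/3}\big(t-T(x_I)-t_*\big)\to\infty,\qquad t\lesssim\rho/\beta.\tag{3}$$

**Theorem 1.** *Consider the conditions*
$$\text{(a) }\ \rho(x_+-x_I)\to\infty,\qquad \text{(b) }\ \rho(x_I-x_-)\to\infty,\qquad \text{(c) }\ \int_IF\to\infty.$$

1. *If (3) and (a)–(c) hold, then (2) holds. If $t-T(x_I)\ll\rho/\beta$, then $W_{t-T(x_I)}$ may be replaced by $W_0$. If $t-T(x_I)\asymp\rho/\beta$, its time index may be changed by $o(\rho/\beta)$.*
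2. *If (3) holds and one of (a)–(c) fails, then $\limsup P(N_t(I)=0)>0$. In particular, (2) fails.*
3. *The time $t_*$ cannot be lowered. There are initial configurations satisfying (H), and intervals satisfying (a)–(c) with $T(x_I)\lesssim\beta^{-2/3}$, such that $N_t(I)/\int_IF\to0$ in probability whenever $\beta^{2/3}t\to\infty$ and $\beta^{2/3}(t_*-t)\to\infty$.*

Part 1 contains [LS, Theorem 1]. It adds the two edge layers of width $\beta^{-1/3}\gg1/\rho$, allows arbitrarily short intervals subject only to (c), and reduces the extra waiting time from a power of $\rho^3/\beta$ to the cube root of a logarithm.

The factor $(x_+-x)/(L-x)$ in $F$ shows that the pure Airy profile is wrong near the tip. It corresponds to the $ye^y$ growth of level sets in ordinary branching Brownian motion [CHL, MRR, Fl].

**Theorem 2.** *If (3) holds with $x_+$ in place of $x_I$, then $\rho(\max_iX_i(t)-x_+)$ is tight. If (3) holds with $x_-$ in place of $x_I$, then $\rho(\min_iX_i(t)-x_-)$ is tight.*

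No monotonicity of the rates is needed. For the last theorem we assume in addition that
$$b(L+y/\rho)\to b_\infty\ \text{ locally uniformly in }y,\qquad W_0\text{ converges in law},\tag{4}$$
where $b_\infty$ is a constant. The first condition holds with $b_\infty=1$ in the standard example, where $d=1$ on $[-1/\beta,\infty)$.

Let $\varphi$ be the critical Fisher–KPP wave, normalised by
$$\varphi''+2\varphi'+\varphi(1-\varphi)=0,\qquad\varphi(-\infty)=1,\qquad\varphi(y)=(y+k_0+o(1))e^{-y}\quad(y\to\infty).$$
This defines the constant $k_0$. Put $\kappa=2b_\infty e^{-k_0}$. Let $\Xi$ be Neveu's continuous-state branching process with mechanism $\lambda\log(\kappa\lambda)$, started from the limit law of $W_0$. It is the Markov process with
$$E\big[e^{-\theta\Xi(s)}\mid\Xi(0)\big]=e^{-\lambda_s(\theta)\Xi(0)},\qquad\lambda_s(\theta)=\kappa^{-1}(\kappa\theta)^{e^{-s}}.$$

**Theorem 3.** *Assume (4).*

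1. *The finite-dimensional distributions of $(W_{s\rho/\beta})_{s\ge0}$ converge to those of $\Xi$.*
2. *Suppose that (3) and (a)–(c) hold, $\beta t/\rho\to s$ and $\beta T(x_I)/\rho\to r_0$. Then $N_t(I)/\int_IF$ converges in law to $\Xi(s-r_0)$, jointly for finitely many such pairs $(t,I)$.*
3. *Suppose also that $s>r_0$. Sample a fixed number of particles uniformly from those in $I$ at time $t$. Let $\Pi_n(r)$ be their partition by ancestor at time $t-r\rho/\beta$. Then the finite-dimensional distributions of $(\Pi_n(r))_{0\le r<s}$ converge to those of $\Pi((r-r_0)_+)$, where $\Pi$ is the Bolthausen–Sznitman coalescent.*

For $I=\mathbb R$ we have $r_0=1$, which is the delay predicted in [NH]. Part 2 also shows that the ratio $D_n$, proved tight in [LS, Corollary 2], converges in law to $\Xi(s-r_0)/\Xi(s-1)$.

### 1.4 Method

We study the nonlinear equation for the Laplace functional. The main step (Proposition 7) shows that every suitably bounded solution relaxes quickly to a multiple of $h$. Each theorem then reduces to computing that multiple.

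Comparing Fisher–KPP solutions with linear Dirichlet problems is an idea from [HNRR, MRR]. Laplace transforms were used to obtain Neveu's process for another model in [MS]. Besides classical facts and a theorem of Bertoin and Le Gall stated in Section 7, we use one earlier result.

**Persistence of (H)** [RS, Proposition 2.3]. *If $\beta t/\rho$ converges to a positive number, then (H) holds with $U_t,W_t$ in place of $U_0,W_0$.*

## 2. The rescaled equation

From now on, positions are $\xi=\rho(L-x)$ and time is multiplied by $\rho^2$. Put $\delta=\rho^2$. Particles now have drift $+1$, and their birth and death rates are $b/\delta$ and $d/\delta$, with
$$\frac{b-d}\delta=r:=\frac12+V,\qquad V(\xi)=\frac{\varepsilon^2}2(a-\varepsilon\xi).$$
Write
$$\tau=\tau(t)=\varepsilon^2t/2,\qquad p(\xi)=\sqrt{\varepsilon\xi_+},\qquad\tau_*=(\ell/2)^{1/3}.$$
The time $\rho/\beta$ becomes $2\varepsilon^{-3}$, the time $t_*$ corresponds to $\tau=\tau_*$, and $T$ becomes $T(\xi)=2p(\xi)/\varepsilon^2$. The points $x_+$, $0$ and $x_-$ become, respectively,
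$$\ell,\qquad z_0=\varepsilon^{-3}+a/\varepsilon,\qquad\ell'=\tfrac94\varepsilon^{-3}+3a/\varepsilon-\tfrac53\ell.$$
Finally, $\int_IF=M/\delta$, where
$$M=\int_Im,\qquad m(\xi)=m_0(\xi)(1-\ell/\xi)1_{\xi>\ell},\qquad m_0(\xi)=\varepsilon^3e^\xi h(\xi).$$
All estimates below are for large $n$. Constants $C,c>0$ do not depend on $n$.

For measurable $0\le f\le1/\delta$, define $u$ by
$$1-\delta u_t(\xi)=E_\xi\prod_i\big(1-\delta f(\xi_i(t))\big),$$
where the process starts from one particle at $\xi$. Put $v_t=e^\xi u_t$ and $g=v_0=e^\xi f$. McKean's equation reads
$$\partial_tu=\tfrac12u''+u'+ru-bu^2,\qquad\partial_tv=\tfrac12v''+Vv-be^{-\xi}v^2.\tag{5}$$
It holds in the mild sense. Our comparison arguments use only Itô's formula and optional stopping, so they need no smoothness of $b$. By its definition, $u$ is increasing in $f$ and subadditive over data with disjoint supports.

Let $B$ be standard Brownian motion, $H_A$ its hitting time of $A$, and $e_s=\exp\int_0^sV(B)$. For stopping times $\chi\le t$,
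$$v_t(\xi)=E_\xi\big[e_\chi v_{t-\chi}(B_\chi)\big]-E_\xi\int_0^\chi e_s\,b(B_s)e^{-B_s}v_{t-s}(B_s)^2\,ds.\tag{6}$$
The bound $v\le e^\xi/\delta$ justifies removing the localisation in this formula.

Let $\bar Q_t$ be the semigroup of $\frac12\partial^2+V$, and $Q^A_t$ the semigroup on $(A,\infty)$ killed at $A$. Let $\kappa_s^A(\xi)\,ds=E_\xi[e_s;H_A\in ds]$. We omit $A$ when $A=0$, and write $\bar q_t,q_t$ for the symmetric kernels of $\bar Q_t,Q_t$. Note that $Q_t^A$ is $e^{-\varepsilon^3At/2}$ times a translate of $Q_t$.

By (6), $v_t\le\bar Q_tg$. On $(A,\infty)$ we also have
$$v_t\le Q_t^Ag+\int_0^t\kappa_s^A\,v_{t-s}(A)\,ds,\tag{7}$$
$$v_t\ge Q_t^Ag-\int_0^tQ^A_{t-s}\big(be^{-\xi}(Q_s^Ag)^2\big)\,ds.\tag{8}$$
For (8), count only particles whose ancestors stayed above $A$. The resulting function is at most $v$, satisfies (6) with zero boundary values, and is therefore at most $Q^A_tg$.

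We use the following standard properties of the Airy function:
$$Q_th=h,\qquad h(\xi)\le\min(\xi_+,C/\varepsilon),\qquad\int h^2=\varepsilon^{-3},\qquad\int h\le C\varepsilon^{-2},\qquad\int|h'|\le C/\varepsilon,$$
$$h(\xi)\asymp\min(\xi,1/\varepsilon)\,(1+p)^{-1/2}e^{-\frac23p^3+ap},\qquad p=p(\xi),\ \xi>0.\tag{9}$$
Put $\Lambda(g)=\varepsilon^3\int hg$, so that $\Lambda(h)=1$ and $\Lambda(1)=O(\varepsilon)$.

The integral $\int h\kappa_s$ is constant in $s$, since $\kappa_{s+s'}=Q_{s'}\kappa_s$. Letting $s\downarrow0$ shows that it equals $1/2$. Integrating (6) against $h_A=h(\cdot-A)$ therefore gives
$$\int h_Av_t=e^{-\varepsilon^3At/2}\int h_Ag+\int_0^te^{-\varepsilon^3A(t-s)/2}\Big[\tfrac12v_s(A)-\int h_Abe^{-\xi}v_s^2\Big]ds.\tag{10}$$

**Lemma 4.** *Let $\bar f=\sup_{[\xi-1,\xi+1]}f$. Then*
$$u_t(\xi)\le C(1+\varepsilon^3\xi_-)+\min(\bar f,C/t).$$
*In particular, $v_t\le C$ on $(-\infty,0]$ for $t\ge1$.*

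*Proof.* We use a Keller–Osserman barrier. Let $\bar r=\max_{[\xi-1,\xi+1]}r_+\le1+\varepsilon^3\xi_-$. On this interval,
$$ru-bu^2=ru(1-\delta u)-du^2\le\bar ru-\alpha u^2.$$
The function $\psi(y)=(1-y^2)^{-2}$ satisfies $\frac12\psi''+|\psi'|\le18\psi^2$ on $(-1,1)$. Hence
$$\bar u_t=2\bar r/\alpha+(1/\bar f+\alpha t/2)^{-1}+(36/\alpha)\,\psi(\cdot-\xi)$$
satisfies $\partial_t\bar u\ge\frac12\bar u''+\bar u'+\bar r\bar u-\alpha\bar u^2$. It exceeds $f$ at time $0$ and is infinite at $\xi\pm1$. So $u\le\bar u$. ∎

## 3. Linear estimates and relaxation

Computing with the Gaussian integral of a Brownian bridge gives
$$\bar q_t(\xi,z)=\frac1{\sqrt{2\pi t}}\exp\Big(a\tau+\frac{\tau^3}3-\tau\varepsilon z-\frac{(\varepsilon\xi-\varepsilon z+\tau^2)^2}{4\tau}\Big).\tag{11}$$
In particular,
$$\bar Q_t1(\xi)=e^{a\tau+\tau^3/3-\tau\varepsilon\xi},\qquad\bar Q_t\big(e^{\tau\varepsilon\,\cdot}\big)\equiv e^{a\tau+\tau^3/3}.\tag{12}$$
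For $z\ge1/\varepsilon$, put $\sigma=p(z)-\tau$. Substituting $\varepsilon z=(\tau+\sigma)^2$ in (11), as in [LS], and using (9), we get
$$R_t(\xi,z):=\frac{\bar q_t(\xi,z)}{\varepsilon^3h(z)}\asymp\frac1\varepsilon\sqrt{\frac{p(z)}\tau}\,\exp\Big(\sigma(\varepsilon\xi-a)-\frac{\sigma^3}3-\frac{(\varepsilon\xi-\sigma^2)^2}{4\tau}\Big).\tag{13}$$

**Lemma 5.** *Let $1/\varepsilon\le z\le3\varepsilon^{-3}$ and $\sigma\ge-2$.*

1. *If $\sigma\le0$ and $\xi\ge0$, then $R_t(\xi,z)\le C/\varepsilon$.*
2. *If $\sigma\ge\varepsilon^{-1/2}$ and $0\le\xi\le1/(2\varepsilon)$, then $R_t(\xi,z)\le e^{-1/\varepsilon}$.*
3. *If $\xi\ge1/(2\varepsilon)$, then $\varepsilon^3h(\xi)R_t(\xi,z)\le Ct^{-1/2}(z/\xi)^{1/4}$.*

*Proof.* Parts 1 and 2 follow directly from (13). In part 2, the last term of the exponent absorbs the factor $\tau^{-1/2}$. For part 3, multiply (13) by (9) and drop that term. With $p=p(\xi)$, the exponent is then
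$$a(p-\sigma)-\tfrac13(p-\sigma)^2(2p+\sigma),$$
which is bounded above for $p\ge0$ and $\sigma\ge-2$. ∎

Let $k_t$ be the heat kernel killed at $0$. It satisfies
$$k_t(\xi,\eta)\le C\min\big(\eta/t,\ \xi\eta t^{-3/2}e^{-(\xi-\eta)^2/2t}\big).$$
For $t\le\varepsilon^{-2}$ and $A\ge-1/\varepsilon$, the weight $e_t$ is bounded before time $H_A$. So for such $t$ and $A$, both $Q_t^A$ and $\kappa_t^A$ are at most $C$ times their Brownian counterparts.

It follows that
$$q_t(\xi,\eta)\le C\varepsilon^3h(\xi)h(\eta)\quad\text{if }\eta\le\tfrac1{2\varepsilon}\text{ and either }t\ge\varepsilon^{-2}\text{ or }\xi\ge\tfrac1\varepsilon,\tag{14}$$
$$\kappa_t\le C\varepsilon^3h\quad\text{if }t\ge\varepsilon^{-2}.\tag{15}$$
Indeed, in the cases with $t\le\varepsilon^{-2}$, the left sides are at most $C\varepsilon^3\xi\eta e^{-c(\varepsilon\xi)^2}$ and $C\varepsilon^3\xi e^{-c(\varepsilon\xi)^2}$, and we compare with (9). The identity $Q_sh=h$ extends the bounds to larger $t$.

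**Lemma 6.** *We have $Q_t1\le C$ for all $t$. If $|g|\le1/\varepsilon$ and $\tau\ge\tau_*+2$, then*
$$|Q_tg-\Lambda(g)h|\le C+Ce^{-(\tau-\tau_*)}h.$$

*Proof.* Let $\phi_j(x)=\mathrm{Ai}(x-a_j)/\mathrm{Ai}'(-a_j)$. The eigenfunction expansion of the kernel is [Sa]
$$q_t(\xi,\eta)=\varepsilon\sum_je^{-(a_j-a)\tau}\phi_j(\varepsilon\xi)\phi_j(\varepsilon\eta).$$
Recall that $a_j\asymp j^{2/3}$, $a_2-a>1$ and $|\mathrm{Ai}'(-a_j)|\ge c$. In particular, $\int_0^\infty|\phi_j|\le Ca_j$.

We claim that
$$|\phi_j(x)|\le Ca_j^{1/4}e^{(a_j-a)\sqrt x}\phi_1(x).$$
For $x\le1$ this follows from $|\mathrm{Ai}'(y)|\le C(1+|y|)^{1/4}$. For $x\ge1$, use
$$|\mathrm{Ai}(y)|\le C(1+y_+)^{-1/4}\exp(-\tfrac23y_+^{3/2})$$
together with the matching lower bound for $y\ge1-a$.

The term $j=1$ of $Q_tg$ is $\Lambda(g)h$. Summing the other terms gives, with $p=p(\xi)$,
$$|Q_tg-\Lambda(g)h|(\xi)\le Ce^{-(\tau-p)}h(\xi)\qquad\text{if }p\le\tau-1.\tag{16}$$
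On the other hand, (12) gives
$$Q_t1(\xi)\le Ce^{-\frac23(\tau-2)^3}\qquad\text{if }p\ge\tau-1.\tag{17}$$
These two bounds imply $Q_t1\le C$.

For the second assertion, (16) covers $p\le\tau_*+1$. Suppose that $p>\tau_*+1$. Since $e^{-\frac23\tau_*^3}=\varepsilon$, (9) gives $h(\xi)\le C$. Then $|Q_tg(\xi)|\le C$ by (16) or (17). ∎

**Proposition 7 (relaxation).** *Suppose that $g\le K/\varepsilon$ on $\mathbb R$, $\tau\ge\tau_*+2$ and $t\le\varepsilon^{-4}$. Then, with $C=C(K,\alpha)$,*
$$|v_t-\Lambda(g)h|\le C+C\big(e^{-(\tau-\tau_*)}+\varepsilon^3t+\varepsilon\ell\big)h\quad\text{on }\mathbb R.$$

*Proof.* Lemma 4 covers $\xi\le0$. By Lemma 6, it remains to bound the integrals in (7) and (8) with $A=0$.

By Lemma 4, $v_s(0)\le C/\varepsilon$ for all $s$, and $v_s(0)\le C$ for $s\ge1$. In (7), the times $s\le\varepsilon^{-2}$ therefore contribute at most $C$. By (15), the remaining times contribute at most $C\varepsilon^3th$.

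For $s\le\varepsilon^{-2}$ we have $Q_sg\le C\varepsilon^{-1}\min(1,\xi/\sqrt s)$. For larger $s$ we have $Q_sg=Q_{\varepsilon^{-2}}Q_{s-\varepsilon^{-2}}g\le C\xi$, by Lemma 6. Hence
$$e^{-\xi}(Q_sg)^2\le C\Big(1+\frac{\varepsilon^{-2}}{1+s}\Big)\psi,\qquad\psi(\xi):=(1+\xi)^2e^{-\xi}.$$
The Green function of killed Brownian motion is $2\min(\xi,\eta)$, so $\int_0^{\varepsilon^{-2}}Q_s\psi\,ds\le C$. For $s\ge\varepsilon^{-2}$, (14) and $Q_s1\le C$ give $Q_s\psi\le C\varepsilon^3h+Ce^{-1/(4\varepsilon)}$. The integral in (8) is therefore at most
$$C+C(t+\varepsilon^{-2}\ell)\big(\varepsilon^3h+e^{-1/(4\varepsilon)}\big).\qquad∎$$

Write $v\approx\theta h$ if $|v-\theta h|\le C+o(1)h$ uniformly on $\mathbb R$. Call a sequence $t$ a *relaxation time* if $\tau(t)-\tau_*\to\infty$ and $\varepsilon^3t\to0$. This property is unaffected by adding $O(\varepsilon^{-2})$. An example is
$$\Delta:=\varepsilon^{-5/2}.$$
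Restarting the equation at a time $t_1$, we obtain:

> **(R)** If $v_{t_1}\le K/\varepsilon$, $\Lambda(v_{t_1})\to\theta$, and $t-t_1$ is a relaxation time, then $v_t\approx\theta h$.

## 4. Data supported on an interval

The next lemma handles data near the tip.

**Lemma 8.** *Let $0\le A\le2\ell$, and suppose that $f\le K$ on $[-1/\varepsilon,A+1]$. Put*
$$[g]_A=e^A+\int\big(1+(\eta-A)_+\big)g(\eta)\,d\eta.$$
*Then*
$$v_s(A)\le C\min\Big(s^{-1/2}\int g,\ s^{-5/4}[g]_A\Big)\quad(0<s\le\varepsilon^{-2}),\qquad\sup_{\mathbb R}v_{\varepsilon^{-2}}\le C\varepsilon^2[g]_A.$$

*Proof.* The bound $Cs^{-1/2}\int g$ follows from $v_s\le\bar Q_sg$, (11) and symmetry. It implies the other bound when $s\le2$.

For $2\le s\le\varepsilon^{-2}$, let $D=2\log s$. By Lemma 4, $v\le Ce^{A-D}$ at the point $A-D$ at all times, and on all of $(-\infty,A-D]$ at time $s$. Applying (7) at level $A-D$ gives
$$\sup_{\xi\le A}v_s(\xi)\le Ce^{A-D}+CDs^{-3/2}\int(\eta-A+D)_+\,g(\eta)\,d\eta\le Cs^{-5/4}[g]_A.$$

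Now let $t=\varepsilon^{-2}$ and $\xi>A$. Apply (7) at level $A$, using $\kappa_s^A\le C/s$ and $\int_0^t\kappa_s^A\,ds\le C$:
$$v_t(\xi)\le\frac Ct[g]_A+\frac Ct\int_0^{t/2}v_s(A)\,ds+C\sup_{t/2\le s\le t}v_s(A)\le\frac Ct[g]_A.\qquad∎$$

We also need some properties of the profile. Put $\Gamma(p)=p^2/\varepsilon-\frac23p^3+ap$. By (9), with $p=p(\xi)$,
$$m_0\le C\varepsilon^2e^{\Gamma(p)}\ \text{ everywhere},\qquad m_0\asymp\varepsilon^2p^{-1/2}e^{\Gamma(p)}\ \text{ for }\xi\ge\tfrac1{2\varepsilon}.\tag{18}$$
Since $\frac23\sqrt{2.1}<1$, it follows that
$$m_0\ge e^{c/\varepsilon}\quad\text{on }[1/(2\varepsilon),\,2.1\varepsilon^{-3}].\tag{19}$$
Let $G(\xi)=\Gamma(p(\xi))-\frac56\ell$. Then $G'=1-\varepsilon p+a\varepsilon/(2p)$. For $y=O(1/\varepsilon)$, Taylor's formula gives $G(\frac94\varepsilon^{-3}+y)=-\frac y2+\frac{3a}{2\varepsilon}-\frac56\ell+o(1)$. Hence
$$m_0\asymp e^G\ \text{ and }\ -1\le G'\le-\tfrac13\quad\text{on }[2\varepsilon^{-3},3\varepsilon^{-3}],\qquad G(\ell')=o(1).\tag{20}$$

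The following is our second moment estimate away from the tip.

**Lemma 9.** *If $1/\varepsilon\le z\le3\varepsilon^{-3}$ and $\tau(t_1)\le p(z)+2$, then*
$$\mathcal J(z):=\varepsilon^3\int_0^{t_1}\!\!\int_0^\infty h(\xi)e^{-\xi}\Big(\frac{q_s(\xi,z)}{\varepsilon^3h(z)}\Big)^2d\xi\,ds\le C\varepsilon^{1/2}+\frac C{m_0(z)}.$$

*Proof.* Let $\nu_s(\xi)=q_s(z,\xi)h(\xi)/h(z)$. This is a probability density, and $\mathcal J(z)=\iint\nu_s^2/m_0$. Put $\xi_0=2\varepsilon^{-3}$, and note that $t_1\le C\varepsilon^{-3}$. We split the range of $\xi$ into three parts.

*The range $\xi\le1/(2\varepsilon)$.* The ratio being squared is at most $C\xi$ by (14). By Lemma 5(2), it is at most $e^{-1/\varepsilon}$ when $s\le t_1-3\Delta$. The contribution is $O(\varepsilon^3\Delta)=O(\varepsilon^{1/2})$.

*The range $1/(2\varepsilon)<\xi\le\xi_0$.* Lemma 5(3) gives $\nu_s\le C(\varepsilon s)^{-1/2}$. By (19), the contribution is at most $C\varepsilon^{-2}e^{-c/\varepsilon}$.

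*The range $\xi>\xi_0$.* Here $\nu_s\le Cs^{-1/2}$, and
$$\int_{\xi_0}^\infty\frac{\nu_s}{m_0}=\frac{E_z[e_se^{-B_s};\,B_s>\xi_0,\ H_0>s]}{\varepsilon^3h(z)}.$$
Paths that stay above $\xi_0$ have $V\le-3/4$, so they contribute at most $e^{-z-s/4}$ to the expectation. For the other paths, use the strong Markov property at $H_{\xi_0}$. Optional stopping gives
$$E_z[e_{H_{\xi_0}};\,H_{\xi_0}\le s\wedge H_0]\le h(z)/h(\xi_0).$$
Since $Q_t1\le C$, these paths contribute at most $Ce^{-\xi_0}h(z)/h(\xi_0)$. Thus
$$\int_{\xi_0}^\infty\frac{\nu_s^2}{m_0}\le\frac C{\sqrt s}\Big(\frac{e^{-s/4}}{m_0(z)}+\frac1{m_0(\xi_0)}\Big).$$
Integrate in $s$ and use (19). ∎

**Proposition 10.** *Let $z$ be the point of $I$ closest to $z_0$, and suppose that $z-\ell\to\infty$ and $\ell'-z\to\infty$. Let $f=\theta_n1_I/M$, where $0\le\theta_n\le M/\delta$ and $\theta_n\to\theta<\infty$. If $t-T(z)$ is a relaxation time, then $v_t\approx\theta h$.*

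*Proof.* Splitting the sequence in two, we may treat the following cases separately.

**Case 1: $z\le4/\varepsilon$.** Here $z=\max I$ and $T(z)=O(\varepsilon^{-2})$. We verify the hypotheses of (R) at $t_1=\varepsilon^{-2}$.

The function $\phi_1(x)/x$ is positive and continuous on $[0,4]$, and $\varepsilon\ell\to0$. So, uniformly for $\xi\le4/\varepsilon$,
$$m=(1+o(1))\,\varepsilon^3e^\xi h_\ell,\qquad h_\ell\asymp(\xi-\ell)_+.$$
A fraction at least $1-1/e$ of $\int g$ comes from $[z-1,z]$. Therefore
$$\varepsilon^3\int h_\ell g\to\theta,\qquad\varepsilon^3\int g\le\frac C{z-\ell}\to0,\qquad[g]_\ell\le C\varepsilon^{-3}.$$
If $I$ meets $(-\infty,\ell+1]$, then $I\supset[z-1,z]$ and so $M\ge1$. Hence $f\le C$ on $(-\infty,\ell+1]$, and Lemma 8 applies with $A=\ell$.

Lemma 8 gives $v_{t_1}\le C/\varepsilon$. By dominated convergence it also gives $\varepsilon^3\int_0^{t_1}v_s(\ell)\,ds\to0$. So (10) yields $\limsup\varepsilon^3\int h_\ell v_{t_1}\le\theta$.

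For the lower bound, integrate (8) with $A=\ell$ against $\varepsilon^3h_\ell$, and substitute $\xi=\ell+y$. By Cauchy–Schwarz, the subtracted term is at most
$$C\Big(\varepsilon^3\int g\Big)^2\sup_{y'>0}\int_0^\infty ye^{-y}\int_0^\infty k_s(y,y')^2\,ds\,dy.$$
The supremum is finite, because
$$\int_0^\infty k_s(y,y')^2ds\le\int_0^\infty\frac{e^{-(y-y')^2/s}-e^{-(y+y')^2/s}}{2\pi s}\,ds=\frac1\pi\log\frac{y+y'}{|y-y'|}\le\sqrt{\frac y{|y-y'|}}.$$
Hence $\varepsilon^3\int h_\ell v_{t_1}\to\theta$.

Finally, $\int|h-h_\ell|\le C\ell/\varepsilon$, so replacing $h_\ell$ by $h$ changes this integral by $O(\varepsilon\ell)$. Thus $\Lambda(v_{t_1})\to\theta$, and (R) applies.

**Case 2: $z>4/\varepsilon$.** Let $\sigma_\pm=p(z)\pm1$. Split $I$ into $I_-$, $I_0$ and $I_+$, on which $p<\sigma_-$, $\sigma_-\le p\le\sigma_+$ and $p>\sigma_+$ respectively.

*The outer parts.* If $I_+\neq\emptyset$, then $z\ge z_0$ and so $p(z)\ge1/\varepsilon$. If $I_-\neq\emptyset$, then $z\le z_0$ and so $p(z)\le1/\varepsilon+O(\varepsilon)$.

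Consider a nonempty $I_\pm$. We have $\Gamma'(p)=2p(1/\varepsilon-p)+a$. Hence $\Gamma(p)\ge\Gamma(\sigma_\pm)+c/\varepsilon$ for all $p$ between $p(z)\pm\frac13$ and $p(z)\pm\frac23$, and the corresponding points lie in $I$. Moreover, $\Gamma$ increases on $[0,1/\varepsilon]$, and $\Gamma'(p)\le-p$ for $p\ge1/\varepsilon+1$. By (18), after decreasing $c$,
$$M\ge e^{\Gamma(\sigma_\pm)+c/\varepsilon},\qquad\int_{I_\pm}m\le C\varepsilon^{-1}e^{\Gamma(\sigma_\pm)}=o(M).$$

On $I_\pm$ we have $(1/\varepsilon-\sigma_\pm)(\varepsilon\xi-\sigma_\pm^2)\le0$. Equivalently,
$$e^\xi1_{I_\pm}\le\exp\big(\sigma_\pm^2/\varepsilon-\sigma_\pm^3+\sigma_\pm\varepsilon\xi\big).$$
By (12), at the time when $\tau=\sigma_\pm$, the solution with data $f1_{I_\pm}$ satisfies $v\le\theta_ne^{\Gamma(\sigma_\pm)}/M=o(1)$ on $\mathbb R$. By (R), it is $\approx0\cdot h$ at time $t$. By monotonicity and subadditivity, we may therefore replace $f$ by $f1_{I_0}$.

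*The central part.* We have $I_0\subset[1/\varepsilon,3\varepsilon^{-3}]$, and $m\sim m_0$ uniformly there. Let
$$\pi(d\eta)=\theta_nM^{-1}m_0(\eta)1_{I_0}(\eta)\,d\eta.$$
Its total mass is $\Lambda(g)$, which tends to $\theta$. Also $\bar Q_sg=\int R_s(\cdot,\eta)\,\pi(d\eta)$.

Define $t_1$ by $\tau(t_1)=\sigma_+$. Lemmas 5(1) and 4 give $v_{t_1}\le C/\varepsilon$. Next, $v_s(0)\le C$ for all $s$ by Lemma 4, and $v_s(0)\le Ce^{-1/\varepsilon}$ for $s\le t_1-3\Delta$ by Lemma 5(2). So (10) gives
$$\Lambda(v_{t_1})\le\Lambda(g)+C\varepsilon^{1/2}.$$
By (8), Minkowski's inequality and Lemma 9,
$$\Lambda(v_{t_1})\ge\Lambda(g)-C\Big(\int\sqrt{\mathcal J}\,d\pi\Big)^2\ge\Lambda(g)-C\Big(\varepsilon^{1/4}+\int m_0^{-1/2}\,d\pi\Big)^2.$$
If $z\le2\varepsilon^{-3}$, the last integral is exponentially small by (19). Otherwise $z=\min I_0$, and (20) bounds it by
$$C\,\frac{\int_{I_0}e^{G/2}}{\int_{I_0}e^G}\le Ce^{-G(z)/2}\le Ce^{-(\ell'-z)/6}\to0.$$
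Thus $\Lambda(v_{t_1})\to\theta$, and (R) completes the proof. ∎

**Lemma 11.** *Let $-\ell\le\omega\le K$. Let $\mathcal H=(-\infty,z]$ with $z=\ell+\omega$, or $\mathcal H=[z,\infty)$ with $z=\ell'-\omega$. Take $f=1_{\mathcal H}/\delta$. Then at some time $t_1=T(z)+O(\varepsilon^{-2})$,*
$$v_{t_1}\le Ce^{\omega/3}/\varepsilon\quad\text{on }\mathbb R,\qquad C=C(K,\alpha).$$

*Proof.* Let $z'$ be the point at distance $2$ from $\mathcal H$. By Lemma 4, $u_1\le C(1+\varepsilon^3\xi_-)$ everywhere, and $u_s(z')\le C$ for all $s$.

For $\xi$ farther from $\mathcal H$ than $z'$, (6) gives $v_1(\xi)\le Ce^zE_\xi[e_{H_{z'}};H_{z'}\le1]$. Cauchy–Schwarz and the Gaussian tail then show that
$$v_1(\xi)\le Ce^{z-2|\xi-z|}\qquad(\xi\notin\mathcal H).$$

In the first case, $[v_1]_z\le Ce^z$. Lemma 8, started at time $1$, gives $v_{1+\varepsilon^{-2}}\le C\varepsilon^2e^z=Ce^\omega/\varepsilon$.

In the second case, $T(z)\asymp\varepsilon^{-3}$ and $\varepsilon p(z)\to3/2$. By (11),
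$$v_{1+T(z)}\le\bar Q_{T(z)}v_1\le C\varepsilon^{3/2}e^{\Gamma(p(z))}\int_{\mathbb R}\min(e^y,e^{2y})\,e^{-\varepsilon p(z)y}\,dy\le Ce^{G(z)}/\varepsilon.$$
Now use (20). ∎

## 5. Proofs of Theorems 1 and 2

Let $(\mathcal F_t)$ be the natural filtration.

**Lemma 12.** *Suppose that (H) holds at time $t_0$ and that $v_t\approx\theta h$. Let $\mathcal A$ be an $\mathcal F_{t_0}$-measurable set of particles alive at time $t_0$, and let $W^{\mathcal A}$ be their contribution to $W_{t_0}$. Then*
$$E\Big[\prod_i\big(1-\delta f(\xi_i(t_0+t))\big)\Bigm|\mathcal F_{t_0}\Big]-e^{-\theta W^{\mathcal A}}\to0\quad\text{in probability},$$
*where the product is over the descendants of $\mathcal A$.*

*Proof.* The conditional expectation equals $\prod_{i\in\mathcal A}(1-\delta u_t(\xi_i(t_0)))$. The terms $\delta u_t(\xi_i(t_0))$ sum to $(\theta+o(1))W^{\mathcal A}+O(U_{t_0})$. Each is at most $C\delta+CU_{t_0}$, because $he^{-\xi}\le1$. ∎

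We use one more observation. Suppose that $X\ge0$ and that $E[e^{-\theta X}\mid\mathcal F_{t_0}]-e^{-\theta W^{\mathcal A}}\to0$ in probability for $\theta=1,2$. Expanding the square gives $E(e^{-X}-e^{-W^{\mathcal A}})^2\to0$. Since $W^{\mathcal A}$ is tight, $X-W^{\mathcal A}\to0$ in probability.

**Choice of $t_0$.** Suppose that $t$ satisfies (3) for the point $z$. It suffices to argue along subsequences, so assume that $\varepsilon^3(t-T(z))$ converges. If the limit is $0$, take $t_0=0$. Otherwise take $t_0=t-T(z)-\Delta'$, with any $\Delta\le\Delta'\ll\varepsilon^{-3}$. In both cases (H) holds at time $t_0$, and $t-t_0-T(z)$ is a relaxation time.

**Proof of Theorem 1(1).** Take $f=\delta^{-1}(1-e^{-\theta\delta/M})1_I$. By (c), $\delta/M\to0$, so Proposition 10 applies with $\theta_n\to\theta$. Lemma 12 and the observation give
$$\frac\delta M\,N_t^{\mathcal A}(I)-W^{\mathcal A}\to0\quad\text{in probability},\tag{21}$$
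where $N_t^{\mathcal A}$ counts only descendants of $\mathcal A$.

Next take
$$f=\delta^{-1}\big(1-\exp(-\theta\delta e^{-\xi}h)\big),\qquad\text{so that }g=(1+O(\delta))\,\theta h.\tag{22}$$
By (R), Lemma 12 and the observation, $W_{t_0+t'}-W_{t_0}\to0$ in probability for every relaxation time $t'$.

Take $t'=t-t_0-T(z)$, and let $\mathcal A$ be the whole population in (21). Since $1/W_{t_0}$ is tight, (2) follows. The version with $W_0$ is (21) with $t_0=0$. To change the time index, choose $\Delta'$ at least twice the size of the change. ∎

**Proof of Theorem 1(2).** Let $\mathcal H$ and $\omega$ be as in Lemma 11, and let $t$ satisfy (3) for the endpoint of $\mathcal H$. Along a subsequence, $\Lambda(v_{t_1})\to\theta\le C\limsup e^{\omega/3}$. By (R) and Lemma 12,
$$P(N_t(\mathcal H)=0)=Ee^{-\theta W_{t_0}}+o(1).\tag{23}$$
The right side is bounded away from $0$, because $W_{t_0}$ is tight.

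If (a) or (b) fails, then along a subsequence $I$ lies in such a half-line with $\omega=K$, and (3) holds for its endpoint. So (23) proves the claim.

If (a) and (b) hold but (c) fails, then $M/\delta$ converges along a subsequence. Proposition 10 with $\theta_n=M/\delta$ gives (23) with $I$ in place of $\mathcal H$. ∎

**Proof of Theorem 1(3).** Let $z_*=(\tau_*-1)^2/\varepsilon$. By (9), $h(z_*)\to\infty$. Start with $\lceil e^{z_*}/(\delta h(z_*))\rceil$ particles at $z_*$. Then $W_0\to1$ and $U_0=W_0/h(z_*)\to0$, so (H) holds.

For $I=[1/\varepsilon,2/\varepsilon]$, the first moment formula gives
$$\delta\,EN_t(I)=W_0\int_I\varepsilon^3e^\xi R_t(\xi,z_*)\,d\xi.$$
For the stated times, $\tau\ge1$ and $\sigma=\tau_*-1-\tau\to\infty$. By (13), $R_t(\xi,z_*)\le C\varepsilon^{-1}\sqrt{1+\sigma}\,e^{-\sigma^3/3}$ on $I$, whereas $h\asymp1/\varepsilon$ there. So $\delta\,EN_t(I)=o(M)$. ∎

**Proof of Theorem 2.** Let $y\to\infty$ with $y\le\ell$. By Theorem 1(1), each of $(-\infty,\ell+y]$ and $[\ell'-y,\infty)$ is occupied with probability tending to $1$, under the respective time condition. By (23) with $\omega=-y$ and $\theta=0$, each of $(-\infty,\ell-y]$ and $[\ell'+y,\infty)$ is empty with probability tending to $1$. Since $y$ may grow arbitrarily slowly, tightness follows. ∎

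## 6. Convergence to Neveu's process

**Proposition 13.** *Assume (4), and let $f$ be given by (22) with $\theta>0$. If $\varepsilon^3t/2\to s\in(0,\infty)$, then $v_t\approx\lambda_s(\theta)h$.*

*Proof.* Fix $S>s$.

*Step 1: reduction to one parameter.* By Proposition 7, $v_t\le C/\varepsilon$ for $\Delta\le t\le2S\varepsilon^{-3}$, and $\Lambda(v_{2\Delta})\to\theta$. Apply Proposition 7 again, starting from time $t-\Delta$. Uniformly for $2\Delta\le t\le2S\varepsilon^{-3}$ and $t-\Delta/2\le t'\le t$, we get
$$|v_{t'}-\Lambda(v_{t-\Delta})h|\le C+o(1)h.$$
Integrating against $\varepsilon^3h$ shows that $\Lambda(v_t)=\Lambda(v_{t-\Delta})+o(1)$. So, in the same range,
$$|v_{t'}-\Lambda(v_t)h|\le C+o(1)h.\tag{24}$$

Put $\Lambda_n(s)=\Lambda(v_t)$, where $t=2s\varepsilon^{-3}$. By (10),
$$\Lambda_n'(s)=v_t(0)-2\int_0^\infty hbe^{-\xi}v_t^2\,d\xi.\tag{25}$$
By (24), this derivative is bounded for $\varepsilon^{1/2}\le s\le S$.

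*Step 2: the boundary layer.* Suppose that $t$ is in the above range and $\Lambda(v_t)\to\lambda>0$. Define
$$w(\xi)=\frac{e^\xi}{2b_\infty}\,\varphi\big(\xi-\log(2b_\infty\lambda)\big).$$
Then $\frac12w''=b_\infty e^{-\xi}w^2$, and $w-\lambda\xi_+$ is bounded. As $\xi\to\infty$, we have $w=\lambda\xi-\lambda\log(\kappa\lambda)+o(1)$ and $w''=O(\xi^2e^{-\xi})$, so $\xi(w'-\lambda)\to0$.

We claim that $v_t\to w$ pointwise. Fix $D>0$ and consider the box $[t-D,t]\times[-D,D]$. On it, $h\to\xi_+$ uniformly. So (24) gives $|v-w|\le C_0+o(1)$ on the box, where $C_0$ does not depend on $D$. By (4) and (5),
$$\partial_t(v-w)=\tfrac12(v-w)''-b_\infty e^{-\xi}(v+w)(v-w)+o(1)$$
uniformly on the box. The Feynman–Kac formula and $v\ge0$ give, for $|\xi|<D$,
$$\limsup_n|v_t(\xi)-w(\xi)|\le C_0\,E_\xi\exp\Big(-b_\infty\int_0^{D\wedge H_D\wedge H_{-D}}e^{-B_s}w(B_s)\,ds\Big).$$
Since $w>0$ and Brownian motion is recurrent, the right side tends to $0$ as $D\to\infty$. This proves the claim.

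By (24) and dominated convergence, the right side of (25) tends to
$$w(0)-\int_0^\infty\xi w''(\xi)\,d\xi=\lim_{\xi\to\infty}(w-\xi w')=-\lambda\log(\kappa\lambda).$$

*Step 3: the limit equation.* By Arzelà–Ascoli, every subsequence of $(\Lambda_n)$ has a further subsequence converging to a Lipschitz function $\lambda$ with $\lambda(0)=\theta$. By Step 2 and bounded convergence, $\lambda'=-\lambda\log(\kappa\lambda)$ as long as $\lambda>0$. The unique solution is $\lambda_s(\theta)$, which stays positive. Now (24) completes the proof. ∎

**Proof of Theorem 3(1) and (2).** Suppose that $\varepsilon^3t/2\to s$ and $\varepsilon^3t'/2\to s'>s$, where either $t=0$ or $s>0$. Then (H) holds at time $t$. Proposition 13 and Lemma 12 give
$$E\big[e^{-\theta W_{t'}}\mid\mathcal F_t\big]-e^{-\lambda_{s'-s}(\theta)W_t}\to0\quad\text{in probability.}$$
By successive conditioning, the joint Laplace transforms at any such times converge to those of $\Xi$. This proves part 1.

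Part 2 follows from this and Theorem 1(1). The last two sentences of Theorem 1(1) cover the cases where some of the limits $s-r_0$ are zero or coincide. ∎

## 7. The genealogy

We deduce Theorem 3(3) from a flow of subordinators, following the strategy of [BBS]. Let $r_0<r_1<\dots<r_J<s$.

Let $S^1,\dots,S^J$ be independent subordinators, where $S^j$ has Laplace exponent $\lambda_{r_j-r_{j-1}}$. They are stable, driftless and strictly increasing. Let $\Xi_J>0$ be independent of them, and put $\Xi_{j-1}=S^j(\Xi_j)$. Given these, let the points $y_i^0$ be independent and uniform on $[0,\Xi_0]$, and define
$$y_i^j=\inf\{y:S^j(y)\ge y_i^{j-1}\}.$$
Let $\Pi^j$ be the partition in which $i\sim i'$ if and only if $y_i^j=y_{i'}^j$.

**Theorem** (Bertoin and Le Gall [BL]). *The vector $(\Pi^j)_{1\le j\le J}$ has the law of $(\Pi(r_j-r_0))_{1\le j\le J}$.*

Their statement has $\kappa=1$. Dividing all masses by $\kappa$ reduces to that case.

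**Proof of Theorem 3(3).** It suffices to show that $(\Pi_n(r_j))_j$ converges in law to $(\Pi^j)_j$. Indeed, for $r\le r_0$ the partition $\Pi_n(r)$ refines $\Pi_n(r_1)$, and we may let $r_1\downarrow r_0$. Since $N_t(I)\to\infty$ in probability, we may sample with replacement.

*Labels.* Put $t_{-1}=t$, $t_0=t-T(z)-\Delta$, and $t_j=t-2r_j\varepsilon^{-3}$ for $j\ge1$. Order the particles at time $t_J$ by position. At each later time $t_j$, order them by their ancestors at time $t_{j+1}$, breaking ties by position.

Give a particle at $\xi$ the weight $\delta e^{-\xi}h(\xi)$ at the times $t_j$ with $j\ge0$, and the weight $\delta1_I(\xi)/M$ at time $t_{-1}$. All weights are uniformly $o(1)$. The *label* of a particle is the total weight of itself and its predecessors.

For $j\ge0$, let $S_n^j(y)$ be the total weight at time $t_{j-1}$ of the descendants of the time-$t_j$ particles with label at most $y$. Those particles have total weight $y\wedge W_{t_j}+o(1)$.

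Given $\mathcal F_{t_j}$, the increments of $S_n^j$ are independent. For $j\ge1$, their conditional Laplace transforms are given asymptotically by Lemma 12 and Proposition 13. For $j=0$ we have (21). By successive conditioning, jointly in $j$ and in $y\in\mathbb Q_{>0}\cup\{\infty\}$,
$$S_n^j(y)\Rightarrow S^j(y\wedge\Xi_j),$$
where $S^0(y)=y$ and $\Xi_J$ has the law of $\Xi(s-r_J)$.

Up to $o(1)$, the labels of the sampled particles are independent and uniform on $[0,S_n^0(\infty)]$. If a particle at time $t_{j-1}$ has label $y'$ and its ancestor at time $t_j$ has label $y$, then $S_n^j(y-)\le y'\le S_n^j(y)$. Since each $S^j$ is strictly increasing, Skorokhod representation shows that the labels of the ancestors converge jointly in law to $(y_i^j)$.

Equal ancestors have equal labels. So in any joint subsequential limit, the limit of $\Pi_n(r_j)$ refines $\Pi^j$.

*The refinement is an equality.* By exchangeability, it is enough to show that
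$$P\big(1\sim2\text{ in }\Pi_n(r_j)\big)\to P\big(1\sim2\text{ in }\Pi^j\big).\tag{26}$$
Colour the particles at time $t_j$ red or blue by independent fair coins, and let descendants inherit the colour. Two sampled particles have the same colour with probability $\frac12+\frac12P(1\sim2\text{ in }\Pi_n(r_j))$.

Each colour has weight $\frac12W_{t_j}+o(1)$ at time $t_j$, in probability. By Lemma 12, Proposition 13 and (21), the weights of the two colours at time $t$ converge in law to a pair $(A,A')$. Given $\Xi_j$, these are independent with Laplace transform $\exp(-\frac12\Xi_j\lambda_{r_j-r_0}(\theta))$. The probability of equal colours therefore tends to
$$E\big[(A^2+A'^2)/(A+A')^2\big].$$

In the limit model, $1\sim2$ in $\Pi^j$ exactly when $y_1^0$ and $y_2^0$ fall in the same jump of $S^1\circ\dots\circ S^j$. Colouring the jumps of this driftless subordinator on $[0,\Xi_j]$ by fair coins produces a pair with the same law as $(A,A')$. So the displayed expectation also equals $\frac12+\frac12P(1\sim2\text{ in }\Pi^j)$. This proves (26). ∎
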